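# Sharp local recognition of the Weyl graph and the Weyl group of type $F_4$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Overview

The Weyl graph $\mathbb W(F_4)$ records which of the 12 short and 12 long root reflections of $W(F_4)$ commute. Infinitely many connected graphs have the same local graphs, so a recognition theorem needs an additional hypothesis. Straub shows in [Str08, Theorem 2.45] that each of four hypotheses leaves only $\mathbb W(F_4)$ and a twisted copy $\Gamma_{24b}$. Three of them are global. The fourth is $\mu=3$: any two vertices of the same type at distance 2 have three common neighbors, the largest possible number. This theorem was published by Gramlich, Hall and Straub in [GHS10], and we know of no later improvement. For $\mu=2$, two graphs on 32 vertices are characterized in [Str08, Theorem 2.62] under two further assumptions, one of them a strong symmetry condition.

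In Theorem 2.4 we determine how far $\mu=3$ can be relaxed. The same two graphs are recognized as soon as the *average* of $\mu$ at every short vertex exceeds 2. This bound is optimal, since average exactly 2 admits infinitely many graphs. We also classify the graphs with $\mu\geqslant2$, without any further assumption. There are exactly nine. Both results require their hypothesis for short vertices only.

We then turn to groups. In [Str08, Theorem 3.13] the group $W(F_4)$ is recognized from its two reflection centralizers under the extra hypothesis that two reflections $x_0,y_0$, one from each centralizer, commute. In Theorem 3.3 we remove this hypothesis. Exactly two finite groups have the given centralizer structure, namely $W(F_4)$ and a group of order 3456, and there is also an infinite example. The group is $W(F_4)$ if and only if the order of $x_0y_0$ is finite and prime to 3.

The contraction of 4-cliques, double bonds and twisting come from [Str08] and [GHS10]. The sign that separates a graph from its twisted copy is a version of the parity invariant of Cai, Fürer and Immerman [CFI92]. Working directly with relations in the group is the approach of [Str08, Remark 3.14], credited there to Van Maldeghem. Our use of the central involution of a dihedral subgroup follows Brauer and Fowler [BF55]. No proof below relies on a computer.

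#### 1.1.1 Organization

Section 2 treats graphs and Section 3 treats groups. The two sections can be read independently.

#### 1.1.2 General notations

Graphs and groups may be infinite. Graphs are bichromatic, with *short* and *long* vertices, and isomorphisms preserve these types. The graph $\mathbb W(B_3)$ consists of a triangle of short vertices $x_1,x_2,x_3$ and three disjoint long edges $e_1,e_2,e_3$, with $x_i$ adjacent to both ends of $e_i$ and no further adjacencies. Exchanging the types gives $\mathbb W(C_3)$. A graph is *locally like* $\mathbb W(F_4)$ if the neighbors of each short vertex induce $\mathbb W(B_3)$ and those of each long vertex induce $\mathbb W(C_3)$. In a group, $g^h\triangleq h^{-1}gh$ and $[g,h]\triangleq g^{-1}g^h$.

## 2 Local recognition of graphs

### 2.1 Graphs locally like $\mathbb W(F_4)$

Throughout this section, $\Gamma$ is connected and locally like $\mathbb W(F_4)$. The following facts are read off from the local graphs, compare [Str08, Propositions 2.31 and 2.32].

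The vertices of either type induce a disjoint union of 4-cliques, which we call *blocks*. From now on an *edge* is an edge of a block, and two edges of a block are *opposite* if they are disjoint. The ends of an edge $f$ have exactly two common neighbors of the other type. These form an edge $f^*$, the *partner* of $f$, and $f^{**}=f$. Each adjacency between a short and a long vertex comes from exactly one pair of partners. Distinct edges through a common vertex have their partners in different blocks.

**Definition 2.1.** A *frame* is a connected bipartite 6-regular multigraph on short and long vertices, whose edges are called *bonds*, with the following extra structure. The six bonds at each vertex are divided into three *opposite pairs*, and parallel bonds are opposite at both ends. An *orientation* selects, at each vertex, one bond from each pair.

The blocks of $\Gamma$, with one bond for each pair $\{f,f^*\}$, form the *frame of $\Gamma$*. An edge is *double* if its bond has a parallel bond, and *single* otherwise. Opposite edges are both double or both single. We write $d(X)\in\{0,1,2,3\}$ for the number of pairs of double edges in a block $X$.

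Conversely, let $\Lambda$ be a frame with an orientation $o$. Replace each vertex by a 4-clique with a *base vertex*. Identify the six edges of the clique with the six bonds, so that opposite edges correspond to opposite bonds and the edges through the base vertex correspond to the selected bonds. For each bond, join both ends of its short edge to both ends of its long edge. Call the result $\Gamma(\Lambda,o)$.

**Proposition 2.2.** *The graph $\Gamma(\Lambda,o)$ is connected, is locally like $\mathbb W(F_4)$, and has frame $\Lambda$. Every $\Gamma$ arises in this way from any choice of base vertices. The three possible changes of the base vertex of a block reverse the selection in the three possible sets of two pairs at that block.*

**Proof.** The identification of edges with bonds is unique up to an automorphism of the clique fixing the base vertex. The three edges through a vertex $x$ are pairwise nonopposite, so their partners lie in three different blocks. Distinct edges of one block have disjoint partners. So a vertex $x'\neq x$ of the block of $x$ is adjacent to both ends of $\{x,x'\}^*$ and to no end of the other two partners. This gives the required local graph. The remaining claims are immediate. □

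For short vertices $x,x'$ in different blocks, let $\mu(x,x')$ be the number of their common neighbors. Let $k(x)$ be the number of short vertices at distance 2 from $x$.

We say that a short edge $f$ *sees* a short edge $g$ if $f^*$ and $g^*$ have exactly one vertex in common. This relation is symmetric. A vertex sees the edges seen by the three edges through it. We also say that the ends and the block of a seen edge are seen. The *trace* of $x$ in a short block $X'$ is the graph formed by the edges of $X'$ that $x$ sees, taken without isolated vertices.

**Proposition 2.3.** *Let $f$ be a short edge and $x$ a short vertex.*

- *The edge $f$ sees four pairwise disjoint edges, none of them in its own block. If $f$ sees $g$, then it sees a second edge in the block of $g$ exactly when $g$ is double, and that edge is opposite to $g$.*
- *The traces of $x$ have 12 edges and $k(x)$ vertices in total, and $\mu(x,x')$ is the degree of $x'$ in its trace.*

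**Proof.** The edges seen by $f$ are the partners of the four edges that meet $f^*$ in one vertex. These four form two opposite pairs, and the first claim follows because parallel bonds are opposite at both ends. Two edges through $x$ have their partners in different blocks, so they never see the same edge. Finally, the common neighbors of $x$ and $x'$ are the vertices $f^*\cap g^*$, where $x\in f$, $x'\in g$ and $f$ sees $g$. □

In particular, the average of $\mu(x,x')$ over the short vertices $x'$ at distance 2 from $x$ is $24/k(x)$. So $\mu=3$ means $k(x)=8$, and the average exceeds 2 precisely when $k(x)\leqslant11$.

### 2.2 Recognition results for $\mathbb W(F_4)$

**Theorem 2.4.** *Let $\Gamma$ be a connected graph that is locally like $\mathbb W(F_4)$.*

- *If $k(x)\leqslant11$ for every short vertex $x$, then $\Gamma$ is isomorphic to $\mathbb W(F_4)$ or to $\Gamma_{24b}$.*
- *Up to isomorphism, exactly nine such graphs have $\mu(x,x')\geqslant2$ for all short vertices $x,x'$ at distance 2. They are $\mathbb W(F_4)$, $\Gamma_{24b}$ and seven graphs on 32 vertices with $\mu=2$.*
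- *For every $m\geqslant2$ there is such a graph on $24m$ vertices with $k(x)=12$ for every short vertex $x$.*

The proof occupies the rest of this section. Four frames will occur. We describe them by their numbers of bonds, with rows for short blocks and columns for long blocks:

$$
\Lambda_1=\begin{pmatrix}2&2&2\\2&2&2\\2&2&2\end{pmatrix},\quad
\Lambda_2=\begin{pmatrix}0&2&2&2\\2&0&2&2\\2&2&0&2\\2&2&2&0\end{pmatrix},\quad
\Lambda_3=\begin{pmatrix}1&1&2&2\\1&1&2&2\\2&2&2&0\\2&2&0&2\end{pmatrix},\quad
\Lambda_4=\begin{pmatrix}1&1&2&2\\1&1&2&2\\2&2&1&1\\2&2&1&1\end{pmatrix}.
$$

No row or column has more than two single bonds, so the matrices determine the opposite pairs.

**Proposition 2.5.** *If $k(x)\leqslant11$ for every short vertex $x$, then $\Gamma$ has frame $\Lambda_1$.*

**Proof.** A trace on $j\in\{2,3,4\}$ vertices has at most $(5j-8)/2$ edges. Four or more nonempty traces of $x$ would therefore have at most $(55-32)/2<12$ edges. So no short edge sees four different blocks, which means that $d(Y)\geqslant2$ for every long block $Y$. Consequently every single short edge sees all eight vertices of two blocks.

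Suppose that a short block $X'$ is doubly joined to three long blocks $Y_1,Y_2,Y_3$. Let $x\notin X'$ lie on an edge with partner in some $Y_i$. This edge sees all of $X'$. An edge through $x$ with partner outside $Y_1,Y_2,Y_3$ would see eight vertices outside $X'$, giving $k(x)\geqslant12$. Hence all edges through $x$ have their partners in $Y_1,Y_2,Y_3$, and the same follows for all edges of the block of $x$. By connectedness there are no other long blocks, and the frame is $\Lambda_1$.

Now assume that $d(X)\leqslant2$ for all short blocks. If $d(X)\leqslant1$, then $X$ contains a 4-cycle of single edges. Consecutive edges of this cycle see the same two blocks, because $k\leqslant11$. Each of these two blocks is then doubly joined to four different long blocks, which is impossible. Hence $d(X)=2$ for every short block.

So any short vertex $x$ lies on a single edge, which sees two complete blocks $X',X''$. A third trace of $x$ has at most three vertices. It contains no two opposite edges, and therefore only single edges. As the two single edges of a block are opposite, this trace has at most one edge. Thus the trace of $x$ in $X'$ or in $X''$ has six edges. Each edge through $x$ then sees two edges of that block, so the block has $d=3$, a contradiction. □

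In the next two propositions we assume that $\mu(x,x')\geqslant2$ for all short vertices at distance 2. Equivalently, no trace has a vertex of degree 1.

**Proposition 2.6.** *No trace is a triangle.*

**Proof.** Suppose that some trace in $X$ is a triangle. Its edges are single and represent all three opposite pairs, so $d(X)=0$. Every short edge therefore sees at most one edge of $X$. Hence every nonempty trace in $X$ is a triangle, to which each of the three edges through the vertex in question contributes one edge.

It follows that if a block $X'$ sees $X$, then every edge $f$ of $X'$ sees a unique edge $\psi(f)$ of $X$. The map $\psi$ takes *stars*, that is triples of edges through a vertex, to triangles. Suppose that $\psi$ identifies two opposite edges. Since two edges determine a triangle, $\psi$ then identifies all three opposite pairs, its image is a triangle, and $d(X')=3$. Otherwise $\psi$ is a bijection, $d(X')=0$, and $X'$ is joined to the same six long blocks as $X$.

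Each edge of $X$ is seen by four edges, so exactly four blocks see $X$. If $j$ of them have $d=3$, then every edge of $X$ lies in exactly $j/2$ of their $j$ triangles. Two triangles cannot cover $K_4$, so $j\in\{0,4\}$.

If $j=4$, then two of the triangles share exactly one edge. The corresponding blocks have only double edges and exactly one common neighbor in the frame. This gives $\mu=1$ between their vertices, a contradiction.

If $j=0$, take a long vertex adjacent to a vertex of $X$. The three edges through it have their partners in blocks $X,X',X''$ that see one another and have $d=0$. Identify the edges of these three blocks by means of the six long blocks. By the argument above, applied to each pair of blocks, the four stars of one are the four triangles of the other. So the stars of $X'$ and of $X''$ are both the triangles of $X$, while the stars of $X'$ are also the triangles of $X''$. This is absurd. □

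**Proposition 2.7.** *The frame of $\Gamma$ is one of $\Lambda_1,\dots,\Lambda_4$. Conversely, $\mu=3$ in every graph with frame $\Lambda_1$, and $\mu=2$ in every graph with frame $\Lambda_2$, $\Lambda_3$ or $\Lambda_4$.*

**Proof.** By Proposition 2.6, every nonempty trace has four vertices and at least four edges. The edge numbers of the traces of a vertex are therefore $(6,6)$ or $(4,4,4)$.

Suppose that $x\in X$ has complete traces in $X'$ and $X''$. Then $X'$ and $X''$ are doubly joined to the same three long blocks. A vertex of $X'$ thus has a complete trace in $X''$. It also sees $x$, so its other trace is complete and lies in $X$. Hence $X$ is doubly joined to those three long blocks as well, and the frame is $\Lambda_1$.

Otherwise all nonempty traces are 4-cycles, and every short vertex sees three complete blocks, with $\mu=2$. By symmetry of $\mu$, all vertices of a block $X$ see the same three blocks $X_1,X_2,X_3$. Let $f_1,f_2,f_3$ be the edges through some $x\in X$. The numbers of edges of $X_j$ that they see are $(2,2,0)$ or $(2,1,1)$, in some order. So for $j\neq l$ some $f_i$ sees two edges in one of $X_j,X_l$ and at least one edge in the other. The partners of these edges lie in different opposite pairs of the block of $f_i^*$, and so $X_j$ sees $X_l$.

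Thus $X,X_1,X_2,X_3$ see only one another. Two short blocks joined to a common long block either see each other or both see a third block. By connectedness there are just four short blocks, and hence four long blocks. Every row and column of the matrix of the frame is then a permutation of $(2,2,2,0)$ or $(2,2,1,1)$.

In such a frame, and in $\Lambda_1$, the single bonds at a long block $Y$ are opposite. So the contribution of $Y$ to $\mu(x,x')$, for $x\in X$ and $x'\in X'$, is as follows.

- It is 1 if $Y$ is doubly joined to both $X$ and $X'$.
- If $Y$ is doubly joined to $X'$ and joined to $X$ by the single edge $f$ of $X$, it is 1 for $x\in f$ and 0 for $x\notin f$. The same holds with the roles of $X$ and $X'$ exchanged.
- It is 0 in all other cases.

If there are no single bonds, the frame is $\Lambda_2$. Suppose that $X$ has single bonds to $Y_1$ and $Y_2$. Since $\mu(x,x')$ does not depend on $x\in X$, a block $X'$ is doubly joined to $Y_1$ if and only if it is doubly joined to $Y_2$. After reordering, the first two rows and the first two columns are therefore $(1,1,2,2)$. The remaining $2\times2$ matrix has row and column sums 2, which gives $\Lambda_3$ or $\Lambda_4$.

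The converse follows from the same list of contributions. The matrices are symmetric, so it holds for long vertices too. □

**Proposition 2.8.** *Up to isomorphism, the frames $\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_4$ belong to exactly $2,2,2,3$ graphs respectively.*

**Proof.** We match up the opposite pairs of the frame and, given an orientation, assign a sign to each match.

A double bond is an opposite pair at each of its two ends. Match these two pairs, with sign $+$ if they select the same bond and $-$ otherwise. The single bonds form 4-cycles on blocks $X_1,Y_1,X_2,Y_2$. Match the single pairs at $X_1$ and $X_2$, with sign $+$ if their selected bonds lead to the same block and $-$ otherwise. Do the same for $Y_1$ and $Y_2$.

In each of the four frames, matched pairs lie in the same component of the subgraph of double bonds. For such a component $C$, let $\varepsilon_C$ be the product of the signs in $C$. Reversing the selection in one pair in $C$ changes $\varepsilon_C$ and no other product. So all values of $(\varepsilon_C)_C$ occur, and by Proposition 2.2 they do not depend on the base vertices.

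Two orientations with the same products differ in an even number of pairs in each component. We may reverse two pairs at one block by changing its base vertex. We may reverse the two pairs of a double bond by interchanging its two bonds. Neither operation changes the isomorphism type of the graph. Since $C$ is connected, they generate all even sets of reversals in $C$.

The isomorphism types therefore correspond to the orbits of the automorphism group of the frame on the vectors $(\varepsilon_C)_C$. The frames $\Lambda_1,\Lambda_2,\Lambda_3$ have one component each. The frame $\Lambda_4$ has two, and an automorphism interchanges them. □

**Example 2.9.** Let $m\geqslant2$. For $i\in\mathbb Z/m$ take short blocks $X_{i,1},X_{i,2},X_{i,3}$ and long blocks $Y_i,Y_i',Z_i$. Join each $X_{i,j}$ doubly to $Y_i$ and $Y_i'$, and singly to $Z_{i-1}$ and $Z_i$. At $Z_i$, let the bonds to $X_{i,j}$ and $X_{i+1,j}$ be opposite. Any orientation of this frame gives a graph on $24m$ vertices.

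A vertex $x\in X_{i,j}$ sees the two other blocks $X_{i,l}$ through its double edges. Its single edge adds one edge in each of two further blocks. Hence $k(x)=12$.

**Proof of Theorem 2.4.** Every graph on 24 vertices has frame $\Lambda_1$, so the two graphs with this frame are $\mathbb W(F_4)$ and $\Gamma_{24b}$. The three claims now follow from Propositions 2.5, 2.7 and 2.8 and Example 2.9. □

The sign also separates $\mathbb W(F_4)$ from its twisted copy.

**Corollary 2.10.** *Let $\Gamma$ satisfy the hypothesis of the first or the second part of Theorem 2.4. Then $\Gamma\cong\mathbb W(F_4)$ if and only if some three short vertices have three common long neighbors.*

**Proof.** In $\mathbb W(F_4)$, a long and a short root subsystem of type $A_2$ that are orthogonal to each other provide such six vertices. Conversely, adjacent vertices of one type have only two common neighbors of the other type. So six such vertices lie in six different blocks, and $\mu=3$ occurs. Hence the frame is $\Lambda_1$. Taking the six vertices as base vertices makes all signs $+$, which determines $\Gamma$. □

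**Remark 2.11.** The graphs $\Gamma_{32a}$ and $\Gamma_{32b}$ of [Str08, Theorem 2.62] are the two graphs with frame $\Lambda_2$. The five graphs with frames $\Lambda_3$ and $\Lambda_4$ have single bonds, which the hypotheses of that theorem exclude.

## 3 Group theoretic applications

### 3.1 Groups locally like $W(F_4)$

**Definition 3.1.** A group $G$ is *locally like* $W(F_4)$ if it contains involutions $x,y$ with the following properties.

- $C_G(x)=\langle x\rangle\times J$ and $C_G(y)=\langle y\rangle\times K$, where $J\cong W(B_3)$, $K\cong W(C_3)$ and $G=\langle J,K\rangle$.
- $y$ is a long root reflection of $J$, and $x$ is a short root reflection of $K$.
- There are $x_1,y_1\in J\cap K$ such that, in each of $J$ and $K$, the element $x_1$ is a short and $y_1$ a long root reflection.

The group $W(F_4)$ has these properties. They are the hypotheses of [Str08, Theorem 3.13] with two omissions. We do not ask that $x$ and $y$ be nonconjugate, nor that there be commuting reflections $x_0\in K$ and $y_0\in J$ of the kind appearing in Theorem 3.3.

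**Example 3.2.** Let
$$
H_\infty\triangleq\langle x,y,\alpha,\delta:\ x^2=y^2=[x,y]=\alpha^3=\delta^3=1,\ \alpha^x=\alpha,\ \alpha^y=\alpha^{-1},\ \delta^y=\delta,\ \delta^x=\delta^{-1}\rangle .
$$
This is the free product of $\langle x\rangle\times\langle\alpha,y\rangle$ and $\langle y\rangle\times\langle\delta,x\rangle$ amalgamated over $\langle x,y\rangle$. It is also the Coxeter group on $y,\alpha y,x\delta,x$ with linear diagram labeled $3,\infty,3$.

Adding the relation $[\alpha,\delta]=1$ gives $H_{36}=\langle\alpha,y\rangle\times\langle\delta,x\rangle\cong\mathrm{Sym}_3\times\mathrm{Sym}_3$.

Adding $(\alpha\delta)^3=1$ instead gives a group $H_{108}$ of order 108 that maps onto $H_{36}$. Indeed, this relation and its conjugate under $y$ read $\delta^{\alpha^2}\delta^\alpha\delta=1=\delta^\alpha\delta^{\alpha^2}\delta$. So the $\langle\alpha\rangle$-conjugates of $\delta$ generate an abelian group of order at most 9, and $|\langle\alpha,\delta\rangle|\leqslant27$. Equality holds because the nonabelian group of order 27 and exponent 3 has the required automorphisms.

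We will recover in Proposition 3.8 the decomposition $W(F_4)=Q\rtimes H_{36}$, where $Q$ is extraspecial of order 32. For $n\in\{36,108,\infty\}$ put $G_n\triangleq Q\rtimes H_n$, with $H_n$ acting through $H_{36}$. Thus $G_{36}=W(F_4)$ and $|G_{108}|=3456$.

**Theorem 3.3.** *The groups $W(F_4)$, $G_{108}$ and $G_\infty$ are locally like $W(F_4)$. Conversely, let $G$ be locally like $W(F_4)$. Let $x_0\neq x,x_1$ be any short root reflection of $K$, and $y_0\neq y,y_1$ any long root reflection of $J$.*

- *$G$ has a normal subgroup $P$ of order 32 or 64 such that $G/P$ is a quotient of $H_\infty$.*
- *If the order of $x_0y_0$ is finite and prime to 3, then $G\cong W(F_4)$.*
- *If the order of $x_0y_0$ is finite and divisible by 3, then $G\cong G_{108}$.*

*In particular, exactly two finite groups are locally like $W(F_4)$.*

We first construct $P$, then determine $G/P$, and finally verify the examples.

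### 3.2 A normal 2-subgroup

Let $G$ be locally like $W(F_4)$. Write $J$ as the group of signed permutations of three coordinates, in such a way that $y$ is a transposition. Let $V$ be the four-group of even sign changes and $\alpha$ a 3-cycle. The reflections $x_1,y_1$ commute with $y$, and $y_1\neq y$. So $t\triangleq yy_1$ lies in $V$, and $x_1yy_1$ is the central involution of $J$.

In the same way $K$ provides a four-group $U$ containing $s\triangleq xx_1$, and an element $\delta$ of order 3 inverted by $x$. With $z\triangleq st$ we obtain
$$
C_G(x)=\langle x,z\rangle\times V\langle\alpha,y\rangle,\qquad C_G(y)=\langle y,z\rangle\times U\langle\delta,x\rangle, \tag{3.1}
$$
where both second factors are isomorphic to $\mathrm{Sym}_4$. The involution $z$ is central in $G=\langle J,K\rangle$, and $x,y,\alpha,\delta$ satisfy the relations of $H_\infty$. Below, "by symmetry" refers to the exchange of $(x,V,\alpha,t)$ with $(y,U,\delta,s)$.

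Put
$$
v\triangleq t^\alpha,\quad u\triangleq s^\delta,\quad t_i\triangleq t^{\alpha^i},\quad u_i\triangleq u^{\alpha^i},\quad v_i\triangleq v^{\delta^i}\qquad(i=0,1,2).
$$
Then $V=\langle t,v\rangle$, $U=\langle s,u\rangle$ and $t_0t_1t_2=1$. The element $x$ centralizes $V$, the element $y$ centralizes $U$, and
$$
x^{u_i}=xzt_i,\qquad v^y=vt,\qquad u_1^y=u_2,\qquad v_1^y=(vt)^\delta=v_1zu. \tag{3.2}
$$
From (3.1) we read off
$$
\begin{aligned}
E&\triangleq C_G(x,y)=\langle x,y,z,t\rangle, & A&\triangleq C_G(x,V)=\langle x,z\rangle\times V,\\
C_G(x,t)&=\langle x,z\rangle\times\langle v,y\rangle, & C_G(y,t)&=\langle y,z\rangle\times\langle u,x\rangle.
\end{aligned}
$$
Both $E$ and $A$ are elementary abelian of order 16. Moreover $C_G(A)=A$, $C_E(u,v)=\langle z,t\rangle$ and $[E,u]=\langle s\rangle$.

**Proposition 3.4.** *We have $[u,v]\in\langle z\rangle$. In particular, $u$ normalizes $A$.*

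**Proof.** The element $u$ centralizes $z,t,y$ and maps $x$ to $xzt$, so it normalizes $C_G(x,t)$. The involutions of this group that do not commute with $y$ form the coset $v\langle x,z,t\rangle$. Hence $[u,v]\in\langle x,z,t\rangle$. By symmetry $[u,v]\in\langle y,z,t\rangle$, and so $[u,v]\in\langle z,t\rangle$. Thus $u$ normalizes $A$. By symmetry it remains to exclude $[u,v]=s$.

Assume $[u,v]=s$, and consider the basis $a_1=x$, $a_2=zxt_0$, $a_3=zxt_1$, $a_4=zxt_2$ of $A$. The elements $\alpha,y,u$ permute it as $(a_2\,a_3\,a_4)$, $(a_3\,a_4)$ and $(a_1\,a_2)$. So some $g\in G$ acts as $(a_1\,a_3)(a_2\,a_4)$. Then $g^2\in A$ and $s^g=t$. The involution $u^g$ acts on $A$ like $y$, so it lies in $yC_A(y)=y\langle x,z,t\rangle$.

If $u^g\in xy\langle z,t\rangle$, then $[u^g,u]=s$. Conjugating by $g$ gives $[u^{g^2},u^g]=t$. But $u^{g^2}\in u\langle s\rangle$, and $s$ commutes with $u^g$. So this last commutator equals $s$, a contradiction.

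If $u^g\in y\langle z,t\rangle$, then $u^g$ is conjugate to $y$ or $yz$, because $yt=y^v$. Since $u$ is conjugate to $s$, we get $|C_G(s)|=96$. But $s$ is centralized by the group $C_G(x,t)\langle u\rangle$ of order 64, again a contradiction. □

**Proposition 3.5.** *We have $[u,v]=z$.*

**Proof.** Assume $[u,v]=1$. Then each $u_i$ centralizes $\langle z\rangle V$, and by symmetry each $v_i$ centralizes $\langle z\rangle U$.

Let $q\triangleq(u_1u_2)^2=[u_1,u_2]$. By (3.2), $u_1u_2$ maps $x$ to $xt$. So $q$ centralizes $A$, and therefore $q\in A$. Both $u_1$ and $y$ invert $u_1u_2$, so they centralize $q$. Hence $q\in\langle z,t\rangle$ and $(u_1u_2)^y=u_1u_2q$.

If $q\in\langle t\rangle$, then one of $u_1u_2$ and $u_1u_2v$ centralizes $y$ and $t$ and maps $x$ to $xt$. This is impossible, as $C_G(y,t)$ maps $x$ only to $x$ and $xs$. Thus $q\in\{z,zt\}$.

Let $p\triangleq u_0u_1u_2$. The commutators of the $u_i$ are $q,q^\alpha,q^{\alpha^2}$. They commute with all $u_i$ and have product $z$. Therefore
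$$
p^2=z,\qquad u^p=uqz,\qquad x^p=xz,\qquad p^y=pq.
$$
Put $p'\triangleq p$ if $q=z$, and $p'\triangleq pv$ if $q=zt$. Then $p'$ maps $x$ to $xz$, $y$ to $yz$, and $u$ to $uqz$. By symmetry there is an element that acts on $x$ and $y$ in the same way and centralizes $U$. It differs from $p'$ by an element of $E$. So $qz\in[E,u]\cap\langle t\rangle=1$.

Hence $q=z$, and $p=p'$ commutes with $V$ and with all $u_i$. By symmetry the $v_i$ have pairwise commutators $z$, and $\tilde p\triangleq v_0v_1v_2$ commutes with $U$ and with all $v_i$. Both $p$ and $\tilde p$ centralize $u,v$, and they act in the same way on $x,y$. So $p\in\langle z,t\rangle\tilde p$. In particular, $p$ commutes with $v_1$.

Finally let $w\triangleq v_1u_1$. By (3.2),
$$
w^y=v_1zu_0\cdot u_1u_0p=wp .
$$
Hence $(w^2)^y=w^2z$, and by symmetry $(w^2)^x=w^2z$. So $w^2$ acts on $x,y$ like $p$. Moreover $w$ maps $u$ to $uz$ and $v$ to $vz$, so $w^2$ centralizes $u,v$. It follows that $w^2\in\langle z,t\rangle p$. Thus $w^2$ has order 4 and commutes with $v_1$. But $v_1$ inverts $w$, a contradiction. □

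**Proposition 3.6.** *The group $P\triangleq\langle z,V,U,u_1,v_1\rangle$ is normal in $G$ and has order 32 or 64. There are surjections $H_\infty\to G/P\to H_{36}$ respecting the generators $x,y,\alpha,\delta$. The kernel $F$ of the second one satisfies $|C_F(x)|\leqslant2$ and $|C_F(y)|\leqslant2$.*

**Proof.** By Proposition 3.5, $u_i$ fixes $t_i$ and multiplies the other two involutions of $V$ by $z$. Together with (3.2) this gives $C_A(u_i)=\langle z,t_i\rangle$.

The element $p\triangleq u_0u_1u_2$ centralizes $V$, and its three factors act on $x$ by $x\mapsto xzt_0\mapsto xzt_2\mapsto x$. So $p\in A$, and $q\triangleq(u_1u_2)^2=p^{u_0}p$ lies in $A$ as well. Both $u_1$ and $u_2$ invert $q$, hence centralize it, and so $q\in\langle z\rangle$. On the other hand $p^y=pq$ shows that $q\in[A,y]=\langle t\rangle$. Thus $q=1$. The $u_i$ therefore commute pairwise, and $p\in C_A(u_0,u_1)=\langle z\rangle$.

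Consequently $Q\triangleq\langle z,t,v,u,u_1\rangle$ is the central product of the dihedral groups $\langle v,u\rangle$ and $\langle t,u_1\rangle$ of order 8. It is extraspecial of order 32 and is normalized by $x,y,\alpha$. Also $C_G(x,Q)=C_A(u_0,u_1)=\langle z\rangle$. By symmetry the corresponding statements hold for $\tilde p\triangleq v_0v_1v_2$ and $\tilde Q\triangleq\langle z,t,v,u,v_1\rangle$.

The element $w\triangleq v_1u_1$ centralizes $t,u,v$. By (3.2) and symmetry,
$$
w^y=wzp,\qquad w^x=wz\tilde p. \tag{3.3}
$$
So $w^2\in C_E(u,v)=\langle z,t\rangle$. As $u_1$ inverts $w^2$, even $w^2\in\langle z\rangle$. Put $w'\triangleq w$ if $w^2=1$, and $w'\triangleq wt$ otherwise. Then $w'$ centralizes $Q$, the group $Z\triangleq\langle z,w'\rangle$ has order 2 or 4, and
$$
P=QZ=\tilde QZ,\qquad Z=Z(P),\qquad |P|=16|Z|.
$$
By (3.3), $x$ and $y$ normalize $Z$, and $x^{w'}\in x\langle z\rangle$. The elements $w'$ and $w'^\alpha$ both centralize $Q$ and act in the same way on $x$. So they differ by an element of $\langle z\rangle$. Thus $\alpha$ normalizes $Z$, and likewise $\delta$ does. Since $G=\langle P,x,y,\alpha,\delta\rangle$, the subgroup $P$ is normal and $G/P$ is a quotient of $H_\infty$.

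Modulo $Z$ we have $v_1\equiv u_1$, and $t,v,u,u_1$ is a basis of $P/Z$. The images of this basis are
$$
\begin{aligned}
\alpha&:\ (v,\ tv,\ u_1,\ uu_1), & y&:\ (t,\ tv,\ u,\ uu_1),\\
\delta&:\ (u,\ u_1,\ tu,\ vu_1), & x&:\ (t,\ v,\ tu,\ vu_1).
\end{aligned}
$$
This is the tensor product of the 2-dimensional modules of $\langle\alpha,y\rangle$ and $\langle\delta,x\rangle$ over $\mathbb F_2$. So $G/P$ induces $H_{36}$ on $P/Z$.

Let $G_0$ be the preimage of $F$ in $G$. By (3.1), $C_{G_0}(y)=\langle z\rangle U$ has order 8. If $yg$ is an involution with $g\in P$, then $y$ fixes $gZ$. So the coset $yP$ contains at most $4|Z|$ involutions. Hence at most $8\cdot4|Z|=2|P|$ elements of $G_0$ conjugate $y$ into $yP$. This says that $|C_F(y)|\leqslant2$, and the bound for $x$ follows by symmetry. □

### 3.3 Recognizing $W(F_4)$

**Lemma 3.7.** *Let $H_\infty\to H\xrightarrow{\ \theta\ }H_{36}$ be surjections respecting the generators, and let $F=\ker\theta$. Suppose that $|C_F(x)|\leqslant2$ and $|C_F(y)|\leqslant2$. If $\alpha y\cdot x\delta$ has finite order in $H$, then $H$ is $H_{36}$ or $H_{108}$.*

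**Proof.** It suffices to show that $(\alpha\delta)^3=1$. The group $C_F(y)$ is normalized, hence centralized, by $x$ and $\delta$. By symmetry $N\triangleq C_F(x)=C_F(y)$, and $N$ is central in $H$. At most $|N|^2$ elements of $F$ conjugate $y$ into $yN$, and likewise for $x$. So $H/N$ satisfies the hypotheses as well.

Put $a\triangleq\alpha y=y^\alpha$ and $b\triangleq x\delta=x^{\delta^{-1}}$. Then $C_F(a)=C_F(b)=N$. We argue by induction on the order $m$ of $ab$, which is even because $\theta(ab)$ has order 2. The involution $i\triangleq(ab)^{m/2}$ commutes with $a$ and $b$. We claim that $(\alpha\delta)^3\in N$.

If $4\mid m$, then $i\in C_F(a)=N$. So $ab$ has order $m/2$ in $H/N$, and the claim follows by induction.

Otherwise $\theta(i)=\theta(ab)$. The elements
$$
(yx\delta)^\alpha=\alpha^{-1}\delta^{-1}\alpha^{-1}xy\qquad\text{and}\qquad(\alpha yx)^{\delta^{-1}}=\delta\alpha\delta\,xy
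$$
centralize $a$ and $b$ respectively, and both have image $\theta(ab)$. So both are congruent to $i$ modulo $N$. Comparing them proves the claim.

By Example 3.2, $\langle\alpha,\delta\rangle N/N$ is now a finite 3-group. Since $N$ is a central 2-group, $\langle\alpha,\delta\rangle N$ is the direct product of $N$ and a 3-group, and the latter contains $\alpha$ and $\delta$. Hence $(\alpha\delta)^3=1$. □

**Proposition 3.8.** *Suppose that $x_0y_0$ has finite order. Then $G\cong G_{36}$ if this order is prime to 3, and $G\cong G_{108}$ otherwise.*

**Proof.** We have $y_0\in\alpha^{\pm1}yV$ and $x_0\in x\delta^{\pm1}U$. Conjugating by a suitable element of $\langle x,y\rangle$ therefore takes $y_0x_0$ to $\alpha y\cdot x\delta$ modulo $P$. By Proposition 3.6 and Lemma 3.7, $G/P$ is $H_{36}$ or $H_{108}$. Since $(\alpha y\cdot x\delta)^2=\alpha\delta^{-1}\alpha^{-1}\delta$, the order of $x_0y_0$ modulo $P$ is 2 in the first case and 6 in the second.

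Let $R$ be a Sylow 3-subgroup of $G$ containing $\alpha$. Then $\delta\in PR$. The derived group $R'$ acts trivially on $P/Z$ and on $Z$, hence on $P$ by coprime action. So $R$ induces an abelian group on $P$, and it normalizes $[P,\alpha]=Q$. As $Q$ is normal in $P$, the element $\delta$ normalizes $Q$.

Thus $v_1=v^\delta\in Q$, so $P=Q$ and $Z=\langle z\rangle$. Now $w\in\langle z,t\rangle$, so $w^2=1$ and $w=w'\in\langle z\rangle$. By (3.3), $p=\tilde p=z$. Replacing $\alpha$ by $\alpha^t$ preserves (3.1), leaves $v,u,v_1,p$ unchanged, and multiplies $u_1$ by $z$. We may therefore assume that $v_1=zu_1$. The action on $Q$ is then completely determined:

| | $t$ | $v$ | $u$ | $u_1$ |
|---|---|---|---|---|
| $\alpha$ | $v$ | $tv$ | $u_1$ | $zuu_1$ |
| $\delta$ | $zu$ | $zu_1$ | $ztu$ | $zvu_1$ |
| $x$ | $t$ | $v$ | $ztu$ | $zvu_1$ |
| $y$ | $t$ | $tv$ | $u$ | $zuu_1$ |

Both $\alpha\delta$ and $\delta\alpha$ map $(t,v,u,u_1)$ to $(zu_1,\,uu_1,\,zvu_1,\,tvuu_1)$. So $\langle\alpha,\delta\rangle$ induces a 3-group on $Q$, and therefore $\langle\alpha,\delta\rangle\cap Q\leqslant\langle z\rangle$. As at the end of the proof of Lemma 3.7, $\langle\alpha,\delta\rangle$ is a 3-group. Hence $\langle\alpha,\delta\rangle\rtimes\langle x,y\rangle$ is a complement to $Q$.

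So $G$ is $Q\rtimes H_{36}$ or $Q\rtimes H_{108}$, with the action given by the table. This applies in particular to $W(F_4)$, which has order $1152=32\cdot36$ and is thus the first of these groups. □

**Proposition 3.9.** *The groups $G_{108}$ and $G_\infty$ are locally like $W(F_4)$.*

**Proof.** Let $F$ be the kernel of $H_n\to H_{36}$, which is also the kernel of $G_n\to W(F_4)$. We first show that $C_F(x)=C_F(y)=1$.

For $n=108$, the group $F=\langle[\alpha,\delta]\rangle$ has order 3 and is inverted by $x$ and by $y$.

For $n=\infty$, let $H_\infty$ act on the cubic tree of the amalgam, see [Ser80, I.4]. The element $x$ fixes all three edges at the vertex with stabilizer $\langle x\rangle\times\langle\alpha,y\rangle$. At each neighboring vertex it fixes only one edge, since $x$ lies in just one of the groups $\langle x,y\rangle^{\delta^i}$. So the fixed subtree of $x$ is a star, whose center is fixed by the centralizer of $x$. This centralizer is therefore $\langle x\rangle\times\langle\alpha,y\rangle$, which meets $F$ trivially. The same argument applies to $y$.

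It follows that $C_{G_n}(x)$ embeds in $C_{W(F_4)}(x)$. The subgroup $Q\langle x,\alpha,y\rangle$ of $G_n$ maps isomorphically onto a subgroup of $W(F_4)$ that contains $C_{W(F_4)}(x)$, by (3.1). So the two centralizers are isomorphic, and $J$ lifts to $G_n$. Likewise $K$ lifts. The two lifts agree on $x,y,x_1,y_1\in Q\langle x,y\rangle$. Together they generate a group containing $x,y,\alpha,\delta,z,t$, which is all of $G_n$. □

Propositions 3.6, 3.8 and 3.9 prove Theorem 3.3.

**Remark 3.10.** Theorem 3.13 of [Str08] is the case in which $x_0y_0$ has order 2. Its assumption that $x$ and $y$ are nonconjugate holds automatically, because their images in $H_{36}$ are nonconjugate. The last condition of Definition 3.1 cannot be omitted: $\mathrm{Sym}_4\times\mathrm{Sym}_4$, with one transposition from each factor, satisfies the other two. We have not classified the infinite groups that are locally like $W(F_4)$. Theorem 3.3 shows only that they exist, that they have the stated structure, and that $x_0y_0$ has infinite order in each of them.

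## Bibliography

[BF55] R. Brauer and K. A. Fowler. On groups of even order. *Ann. of Math.* 62 (1955), 565–583.

[CFI92] J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992), 389–410.

[GHS10] R. Gramlich, J. I. Hall and A. Straub. The local recognition of reflection graphs of spherical Coxeter groups. *J. Algebraic Combin.* 32 (2010), 1–14. arXiv:0808.2173.

[Ser80] J.-P. Serre. *Trees.* Springer, 1980.

[Str08] A. Straub. *Local recognition of reflection graphs on Coxeter groups.* Diploma thesis, Technische Universität Darmstadt, 2008. arXiv:0805.2403.
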